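\documentclass[aps,prd,onecolumn,amsmath,amssymb,nofootinbib]{revtex4}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\title{Integrable and non-integrable motion of a charged particle near weakly
charged and magnetized rotating black holes in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all stationary axisymmetric test electromagnetic fields in a
Kerr-NUT-(A)dS spacetime for which at least one hidden symmetry of the Killing
tower extends to a conserved quantity of a charged particle. No ansatz is made
for the lower order terms of this quantity, and sources are allowed. In
dimensions $D\neq5$ only the known aligned fields occur. In $D=5$ there is
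exactly one further family. For it the motion is completely integrable and the
Hamilton--Jacobi and Klein--Gordon equations separate. For a Myers--Perry black
hole with arbitrary spins in a uniform magnetic field we also settle the problem
for integrals of any degree. A complete set of meromorphic integrals exists if
and only if $D$ is odd, the field has equal strength in all rotation planes, and
either $D=5$ or the spins, oriented by the field, are all equal. In particular,
a charged particle in the Wald magnetic field of a Kerr black hole has no fourth
meromorphic integral, whatever the spin, the charge and the nonzero field
strength.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we ask which test electromagnetic fields can be added to a
rotating black hole without destroying the complete integrability of particle
motion. The background is the Myers--Perry geometry \cite{MP} or its
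Kerr-NUT-(A)dS generalization \cite{CLP}. Its tower of Killing vectors and
Killing tensors makes geodesics integrable \cite{PKVK} and separates the
Hamilton--Jacobi and Klein--Gordon equations \cite{FKK07,SK}; see \cite{review}
for a review.

Frolov and Krtou\v{s} \cite{FK} proved that these properties persist when the
vector potential is proportional to the primary Killing vector. They also
stated, without proof, that other Killing vectors do not lead to such
properties. Their result was extended to the Dirac equation in \cite{CFKK}, and
a source-free version with a cosmological constant was given in \cite{FKK17}.
The strongest generalization known to us is that of Kol\'a\v{r} and Krtou\v{s}
\cite{KK}. They required the observables obtained from the Killing tensors by
the substitution $p\to p-qA$ to commute, and found that this selects the fields
aligned with the principal tensor, studied earlier in \cite{Krtous,ChenLu}. Their
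analysis does not cover conserved quantities with other lower order terms, or of
higher degree in momenta.

Less is known in the negative direction. Igata, Koike and Ishihara \cite{IKI}
showed that the Killing tensor of the Kerr metric does not extend to a conserved
quantity in Wald's magnetic field \cite{Wald}. Chaos in this system has been
widely studied numerically (see, e.g., \cite{Cao}), and the Melnikov method has
been applied to the perturbed Schwarzschild case \cite{SC}.

We obtain two results. First, we classify the fields for which some Killing
tensor of the tower survives with \emph{arbitrary} lower order terms. Besides
the aligned fields there is one more family, which exists only in five
dimensions. Second, for the Killing fields of a Myers--Perry black hole which
are magnetic at infinity, we decide integrability in the class of \emph{all
meromorphic} integrals, for every dimension and all values of the spins.

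Both lists contain a five dimensional black hole with two independent spins in
the uniform magnetic field of Aliev and Frolov \cite{AF}, with equal strengths
in the two planes. This case has a close precursor. Igata and Ishihara
\cite{II} separated the equations of `Hopf loop' strings in the same geometry,
and their separation rests on the same property of the norm of the Hopf Killing
vector as ours.

Sections~\ref{sc:prelim} and \ref{sc:geom} fix the notation. The classification
is stated in Section~\ref{sc:fields}. In Sections~\ref{sc:phase} and
\ref{sc:sep} we reduce it to a functional equation and prove integrability and
separability for the listed fields. The functional equation is solved in
Section~\ref{sc:unique} for even and in Section~\ref{sc:odd} for odd dimensions.
Section~\ref{sc:mag} states the second result and treats its integrable cases,
and Section~\ref{sc:nonint} excludes all the others. We close with a summary.

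\section{Preliminaries}\label{sc:prelim}

We absorb the charge of the particle into the potential, $\cA=qA$ and
$\cF=d\cA$. A particle of mass $m_0$ has the Hamiltonian
\begin{equation}
 H=\tfrac12 g^{ab}\pi_a\pi_b=-\tfrac12m_0^2\,,\qquad \pi_a=p_a-\cA_a\,,
\end{equation}
and we denote its affine parameter by $\lambda$. The general quadratic
observable with a Killing tensor $k$ as its leading term is
\begin{equation}\label{K}
 K=k^{ab}\pi_a\pi_b+\zeta^a\pi_a+\zeta_0\,.
\end{equation}
Its conservation is equivalent to a hierarchy of equations
\cite{Sommers,vanHolten,IKI}. The terms of $dK/d\lambda$ quadratic in $\pi$ give
\begin{equation}\label{hier}
 \nabla_{(a}\zeta_{b)}+k_a{}^c\cF_{cb}+k_b{}^c\cF_{ca}=0\,.
\end{equation}
The observables of \cite{FK,KK} are those with $\zeta^a=0$ and $\zeta_0=0$.

If the potential is a Killing vector, $\cA=\eta$, its current is
$\nabla_b\cF^{ab}=2R^a{}_b\eta^b$, and
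\begin{equation}\label{HKilling}
 2H=g^{ab}p_ap_b-2\eta^ap_a+|\eta|^2\,.
\end{equation}

To exclude integrals of higher degree we use the Morales--Ramis theorem
\cite{MR} in the following form, due to Ayoul and Zung \cite[Theorem 1]{AZ}. Let
$X$ be a holomorphic vector field on a complex manifold of dimension $k+l$.
Suppose that it is one of $k$ commuting meromorphic vector fields having $l$
common meromorphic first integrals, both sets being independent almost
everywhere. Then the differential Galois group of the variational equation along
any non-stationary integral curve is virtually Abelian. This group contains the
monodromy group, which therefore has an Abelian subgroup of finite index. The
Morales--Ramis method was applied to Zipoy--Voorhees geodesics in \cite{MPS}.

\section{Black hole geometry}\label{sc:geom}

Let $D=2n+\eps$, with $n\ge2$ and $\eps=0,1$. The Kerr-NUT-(A)dS metric is
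\cite{CLP,review}
\begin{equation}\label{metric}
 g=\sum_{\mu=1}^n\Bigl(\frac{dx_\mu^2}{Q_\mu}+Q_\mu\theta_\mu^2\Bigr)
   +\eps\,Q_0\theta_0^2\,,\qquad
 \theta_\mu=\sum_{k=0}^{n-1}A^{(k)}_\mu d\psi_k\,,\qquad
 \theta_0=\sum_{k=0}^{n}A^{(k)}d\psi_k\,.
\end{equation}
Here $A^{(k)}$ is the $k$-th elementary symmetric polynomial of the $x_\nu^2$,
and $A^{(k)}_\mu$ is the same polynomial with $x_\mu$ omitted. We put
$z_\mu=-x_\mu^2$, $\partial_\mu=\partial/\partial z_\mu$, and
\begin{equation}
 Q_\mu=\frac{X_\mu}{U_\mu}\,,\qquad
 U_\mu=\prod_{\nu\ne\mu}(z_\mu-z_\nu)\,,\qquad
 Q_0=\frac{c}{A^{(n)}}\,,\quad c\neq0\,.
\end{equation}
The Einstein equations give
\begin{equation}\label{X}
 X_\mu=P(z_\mu)+b_\mu x_\mu\quad(\eps=0)\,,\qquad
 X_\mu=P(z_\mu)+b_\mu+\frac{c}{z_\mu}\quad(\eps=1)\,,
\end{equation}
where $P(z)=\sum_{k=0}^nP_kz^k$, and $P_n$ is a nonzero multiple of the
cosmological constant $\Lambda$. The radial coordinate is $x_n=ir$, so we allow
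complex constants throughout. We assume that
\begin{equation}\label{hyp}
 \text{the numbers } b_1^{2-\eps},\dots,b_n^{2-\eps}\text{ are not all equal.}
\end{equation}
In the Lorentzian signature this excludes only spaces of constant curvature.
Indeed, for even $D$ the constant $b_n$ is imaginary and the others are real,
while for odd $D$ a common value of the $b_\mu$ can be absorbed into $P$.

The Killing tower consists of the vectors $\partial_{\psi_k}$, among which
$\xi=\partial_{\psi_0}$ is the primary one, and of the tensors $k_{(j)}$,
$j=0,\dots,n-1$. The tensor $k_{(j)}$ is obtained from \eqref{metric} by
multiplying the $\mu$-th term by $A^{(j)}_\mu$ and the last term by $A^{(j)}$.
The principal tensor is $h=\frac12\,d\sum_{k<n}A^{(k+1)}d\psi_k$, and its
divergence is a nonzero constant multiple of $\xi$.

It will be convenient to identify $d\psi_k$ with the monomial $s^{n+\eps-1-k}$
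in an auxiliary variable $s$. Let indices $\alpha,\beta$ run over $1,\dots,n$,
and for odd $D$ also over $0$, with $z_0=0$. Then
\begin{equation}\label{thetapol}
 \theta_\alpha=\frac{s^\eps\prod_{\nu}(s-z_\nu)}{s-z_\alpha}\,.
\end{equation}
A vector $v=\sum v^k\partial_{\psi_k}$ becomes a linear functional on the space
$\Pol_{n+\eps-1}$ of polynomials of degree at most $n+\eps-1$, and
$|v|^2=\sum_\alpha Q_\alpha\,v(\theta_\alpha)^2$. We denote by $\delta_z$ the
functional of evaluation at $s=z$. Lagrange interpolation gives, for
$\Psi=\sum\Psi_kd\psi_k$,
\begin{equation}\label{lagr}
 \Psi=\sum_\mu\frac{\Psi(z_\mu)}{z_\mu^\eps U_\mu}\,\theta_\mu
      +\eps\,\frac{\Psi(0)}{A^{(n)}}\,\theta_0\,,\qquad
 |\Psi|^2=\sum_\mu\frac{\Psi(z_\mu)^2}{z_\mu^{2\eps}X_\mu U_\mu}
      +\eps\,\frac{\Psi(0)^2}{cA^{(n)}}\,.
\end{equation}

We call $W$ a \emph{St\"ackel function} if $W=\sum_\mu f_\mu(x_\mu)/U_\mu$.
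Locally this is equivalent to the classical condition
\begin{equation}\label{St}
 \mathcal{E}_{\mu\nu}W\equiv
 \partial_\mu\partial_\nu\bigl[(z_\mu-z_\nu)W\bigr]=0\,,\qquad \mu\ne\nu\,.
\end{equation}
Necessity is immediate. Conversely, \eqref{St} allows one to solve
$\partial_\mu W_j=A^{(j)}_\mu\partial_\mu W$ with $W_0=W$. The functions
$f_\mu=\sum_jz_\mu^{n-1-j}W_j$ then depend only on $x_\mu$, and
$W=\sum f_\mu/U_\mu$. Examples of St\"ackel functions are
$1=\sum z_\mu^{n-1}/U_\mu$ and $1/A^{(n)}=-\sum1/(z_\mu U_\mu)$, and hence also
$|\Psi|^2$ for constant $\Psi_k$.

\section{Test electromagnetic fields}\label{sc:fields}

We work locally, with analytic potentials whose components do not depend on the
$\psi_k$. The momenta $\Psi_k=p_{\psi_k}$ are then commuting integrals of
motion. We say that \emph{a hidden symmetry survives} if there is a conserved
quantity \eqref{K}, commuting with all $\Psi_k$, whose leading term $k$ is a
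constant linear combination of the $k_{(j)}$ other than a multiple of the
metric.

Two families of fields will appear. The \emph{aligned} fields
\cite{Krtous,KK} have, up to a gauge, the potential
\begin{equation}\label{aligned}
 \cA=\sum_\mu\frac{\Phi_\mu(x_\mu)}{U_\mu}\,\theta_\mu
\end{equation}
with arbitrary functions $\Phi_\mu$. By \eqref{lagr} with $\Psi=d\psi_n$, the
form $\theta_0/A^{(n)}$ is gauge equivalent to a potential of this type. We thus
have a simple test: the potential dual to $v=\sum v^k\partial_{\psi_k}$ is
aligned if
\begin{equation}\label{test}
 v(\theta_\mu)\text{ depends only on }x_\mu\,,\quad
 \text{and, for odd $D$, }v(\theta_0)\text{ is constant.}
\end{equation}
The field of \cite{FK}, $v\propto\xi$, is an example.

The \emph{exceptional} fields exist for $D=5$. Take a Killing vector
$\eta=\eta_0\partial_{\psi_0}+\eta_1\partial_{\psi_1}+\eta_2\partial_{\psi_2}$
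with $\eta_1\ne0$ and two constants $e_1,e_2$, and set
\begin{equation}\label{exc}
 \cA=\eta+\sum_{\mu=1}^2\Bigl(\frac{\cQ}{2\eta_1}z_\mu^2+e_\mu\Bigr)
     \frac{\theta_\mu}{U_\mu}\,,\qquad
 \cQ=c\,\eta_2^2-P_1\eta_1^2-2P_2\eta_0\eta_1\,.
\end{equation}
These fields are not aligned, since $\eta(\theta_1)=\eta_0-\eta_1z_2$ depends on
$z_2$, and adding a constant form $\sum c_kd\psi_k$ does not remove this
dependence.

Our first result is the following.

\emph{In the spacetime \eqref{metric}, \eqref{X}, \eqref{hyp}, a hidden symmetry
survives if and only if the field is aligned, or $D=5$ and the field is
exceptional. In both cases the whole tower survives, the motion is completely
integrable, and the Hamilton--Jacobi and Klein--Gordon equations separate.}

The Maxwell equations with zero source are not assumed here, but they are easy
to impose. The terms with $e_\mu$ in \eqref{exc} are source-free
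\cite{ChenLu,FKK17}. Further,
$\sum z_\mu^2\theta_\mu/U_\mu=-A^{(1)}d\psi_0-A^{(2)}d\psi_1$ is a potential for
$-2h$. The current of \eqref{exc} is therefore a combination of $\Lambda\eta$
and $(\cQ/\eta_1)\,\xi$ with nonzero numerical coefficients. Since $\eta$ and
$\xi$ are independent, an exceptional field is source-free exactly when
\begin{equation}\label{sourcefree}
 \Lambda=0\,,\qquad c\,\eta_2^2=P_1\eta_1^2\,.
\end{equation}

\section{Conserved quantities in the phase space}\label{sc:phase}

In this section we show that if a hidden symmetry survives, then in a suitable
gauge $\cA$ is dual to a vector $v=\sum v^k\partial_{\psi_k}$ such that
\begin{equation}\label{crit}
 \text{all components }v^k\text{ and the norm }|v|^2
 \text{ are St\"ackel functions.}
\end{equation}
Conditions of this type are known from the general theory of separation with a
vector potential \cite{BCR}. What has to be shown is that one conserved quantity
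already forces them.

The tensor $k=\sum\beta_jk_{(j)}$ does not mix the $x$ and $\psi$ directions.
Its eigenvalue on $\partial_{x_\mu}$ is $k_\mu=\sum\beta_jA^{(j)}_\mu$. For
$\mu\ne\nu$,
\begin{equation}\label{eig}
 k_\mu-k_\nu=(z_\mu-z_\nu)B_{\mu\nu}\,,\qquad
 \partial_\nu k_\mu=-B_{\mu\nu}\,,\qquad
 B_{\mu\nu}=\sum_{j\ge1}\beta_jA^{(j-1)}_{\mu\nu}\,,
\end{equation}
where $A^{(j)}_{\mu\nu}$ omits both $x_\mu$ and $x_\nu$. The polynomial
$B_{\mu\nu}$ is nonzero because $k$ is not a multiple of $g$.

We first prove that $\zeta$ has no components along the $x$ directions. Since
$\cF_{\psi_k\psi_l}=0$, the $\psi\psi$ components of \eqref{hier} say that the
coefficients of $\sum_\alpha Q_\alpha\theta_\alpha^2$ in the basis $d\psi_k$ are
constant along $\zeta$. Denote the derivative along $\zeta$ by a dot. From
\eqref{thetapol},
\begin{equation}
 \dot\theta_\alpha=-\sum_{\beta\ne\alpha}\dot z_\beta\,
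 \frac{\theta_\alpha-\theta_\beta}{z_\alpha-z_\beta}\,.
\end{equation}
The terms $\theta_\alpha\theta_\beta$ with $\alpha\ne\beta$ give
$Q_\alpha\dot z_\beta=Q_\beta\dot z_\alpha$, so $\dot z_\alpha=\chi Q_\alpha$
for some function $\chi$. For odd $D$ we have $\dot z_0=0$, and hence $\chi=0$.
For even $D$ we use $\partial_\nu Q_\mu=Q_\mu/(z_\mu-z_\nu)$ to write the
coefficient of $\theta_\mu^2$ as
\begin{equation}
 \dot Q_\mu-2Q_\mu\sum_{\nu\ne\mu}\frac{\dot z_\nu}{z_\mu-z_\nu}
 =\chi\,Q_\mu\,\partial_\mu\sum_\nu Q_\nu\,.
\end{equation}
The part of $\sum Q_\nu$ odd in $x_\mu$ is $b_\mu x_\mu/U_\mu$, and some $b_\mu$
is nonzero. The sum is thus not constant, and again $\chi=0$.

The $x_\mu x_\nu$ components of \eqref{hier} now read
$(k_\mu-k_\nu)\cF_{x_\mu x_\nu}=0$. Hence the components $\cA_{x_\mu}$ can be
gauged away, and
\begin{equation}\label{HW}
 2H=\sum_\mu Q_\mu p_{x_\mu}^2+W\,,\qquad
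 K=\sum_\mu k_\mu Q_\mu p_{x_\mu}^2+Z\,,\qquad
 W=|\Psi|^2-2v^k\Psi_k+|v|^2\,,
\end{equation}
with some function $Z(x,\Psi)$. The terms of $\{H,K\}$ linear in $p_{x_\mu}$
give $\partial_\mu Z=k_\mu\partial_\mu W$. By \eqref{eig}, the integrability
condition of this system is $B_{\mu\nu}\,\mathcal{E}_{\mu\nu}W=0$. So $W$ is a
St\"ackel function for all values of $\Psi_k$, which is \eqref{crit}. Notice
that \eqref{crit} is preserved when a constant form $\sum c_kd\psi_k$ is added
to $\cA$, since this only shifts the $\Psi_k$.

\section{Hamilton--Jacobi and Klein--Gordon equations}\label{sc:sep}

Conversely, assume \eqref{crit}. Then $W=\sum f_\mu(x_\mu,\Psi)/U_\mu$, with
$f_\mu$ quadratic polynomials in $\Psi_k$. We read their quadratic parts from
\eqref{lagr}, using $1/A^{(n)}=-\sum1/(z_\mu U_\mu)$. The observables
\begin{equation}\label{Kj}
 K_j=\sum_\mu\frac{A^{(j)}_\mu}{U_\mu}\bigl(X_\mu p_{x_\mu}^2+f_\mu\bigr)\,,
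 \qquad K_0=2H\,,
\end{equation}
have the leading terms $k_{(j)}$. The equations $K_j=\Xi_j$ for the action
$S=\sum S_\mu(x_\mu)+\sum\Psi_k\psi_k$ are equivalent to
\begin{equation}
 X_\mu S_\mu'^{\,2}+f_\mu=\sum_j\Xi_jz_\mu^{n-1-j}\,.
\end{equation}
Thus $S$ is a common complete integral, and the $D$ quantities $K_j$, $\Psi_k$
are independent and in involution.

Since $\sqrt{g}\propto\prod x_\mu^\eps\prod_{\mu<\nu}(z_\mu-z_\nu)$, the charged
wave operator $-(\nabla-i\cA)^2$ is the member $j=0$ of the family
\begin{equation}
 \mathcal{K}_j=\sum_\mu\frac{A^{(j)}_\mu}{U_\mu}\,\tilde{\mathcal{K}}_\mu\,,\qquad
 \tilde{\mathcal{K}}_\mu=-x_\mu^{-\eps}\partial_{x_\mu}x_\mu^\eps X_\mu
   \partial_{x_\mu}+f_\mu(x_\mu,-i\partial_\psi)\,.
\end{equation}
Each $\tilde{\mathcal{K}}_\mu$ contains only $x_\mu$, $\partial_{x_\mu}$ and the
$\partial_{\psi_k}$. This is all that the argument of \cite{SK,FK} needs to show
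that the $\mathcal{K}_j$ commute. Their common eigenfunctions
$\prod R_\mu(x_\mu)\prod e^{i\Psi_k\psi_k}$ are found from the ordinary
differential equations
\begin{equation}
 x_\mu^{-\eps}\bigl(x_\mu^\eps X_\mu R_\mu'\bigr)'
 +\Bigl(\sum_j\Xi_jz_\mu^{n-1-j}-f_\mu\Bigr)R_\mu=0\,.
\end{equation}

Let us verify \eqref{crit} for our two families. For \eqref{aligned} we have
$v=\sum\Phi_\mu\delta_{z_\mu}/(z_\mu^\eps X_\mu U_\mu)$ and
$|v|^2=\sum\Phi_\mu^2/(X_\mu U_\mu)$, as required.

Next, let $D=5$ and let $\cA$ be the sum of \eqref{aligned} and of any Killing
vector $\eta=\sum\eta_k\partial_{\psi_k}$. The components $v^k$ are still
St\"ackel functions. Write $z=z_1$, $y=z_2$, and let $\simeq$ denote equality up
to a function of $z$ plus a function of $y$. We have
\begin{equation}\label{etatheta}
 \eta(\theta_1)=\eta_0-\eta_1y\,,\qquad
 \eta(\theta_2)=\eta_0-\eta_1z\,,\qquad
 \eta(\theta_0)=\eta_0-\eta_1(z+y)+\eta_2zy\,.
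\end{equation}
In $(z-y)|\eta|^2$ the terms with $b_\mu$ are $\simeq0$. The terms with $P$ are
$\simeq-(P_1\eta_1^2+2P_2\eta_0\eta_1)\,zy(z-y)$. The terms with $c$ are
\[
 \frac cz\bigl[\eta(\theta_1)^2-\eta(\theta_0)^2\bigr]
 -\frac cy\bigl[\eta(\theta_2)^2-\eta(\theta_0)^2\bigr]
 \simeq c\,\eta_2^2\,zy(z-y)\,.
\]
Including the cross terms with \eqref{aligned}, we get
$(z-y)|v|^2\simeq\cQ\,zy(z-y)-2\eta_1(y\Phi_1-z\Phi_2)$. So \eqref{crit} holds
exactly when
\begin{equation}\label{5dcond}
 \cQ\,(z-y)=\eta_1\,(\partial_z\Phi_1-\partial_y\Phi_2)\,.
\end{equation}
If $\eta_1=0$, this gives $\eta_2=0$, and the field is aligned. If $\eta_1\ne0$,
it gives $\Phi_\mu=\cQ z_\mu^2/(2\eta_1)+Cz_\mu+e_\mu$. The term with $C$ is the
pure gauge $C\,d\psi_0$, and we arrive at \eqref{exc}.

\section{Completeness of the list}\label{sc:unique}

It remains to show that \eqref{crit} has no other solutions. The idea is to
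examine the poles at $z_\mu=z_\nu$. The unknown functions are defined only on
disjoint ranges of the coordinates, so we first explain how these poles are
reached.

Let $\mathbb{F}_\mu$ be the field generated over $\mathbb{C}$ by $x_\mu$ and by
the finitely many functions of $x_\mu$ that occur below. Functions of different
variables are linearly disjoint, so any polynomial identity among them holds in
$\mathbb{F}_1\otimes\dots\otimes\mathbb{F}_n$. Fix an algebraically closed
extension $\mathbb{K}$ of $\mathbb{C}(z)$ of infinite transcendence degree. By a
\emph{branch} of the $\mu$-th variable we mean an embedding
$\mathbb{F}_\mu\to\mathbb{K}$ over $\mathbb{C}$ with $z_\mu\mapsto z$. We use
three standard facts.
\begin{itemize}
\item Branches exist with either sign of $x_\mu=\pm\sqrt{-z}$.
\item A function which has the same image in all branches is rational in
$z_\mu$.
\item Branches of one or several variables can be substituted into a polynomial
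identity. The result lies in a tensor product of fields over $\mathbb{C}$, which
has no zero divisors, and in which the remaining $z_\sigma$ are algebraically
independent over $\mathbb{K}$.
\end{itemize}
Substituting branches of two variables is what we mean by setting
$z_\mu=z_\nu=z$. Call a pair $\mu,\nu$ \emph{unequal} if
$b_\mu^{2-\eps}\ne b_\nu^{2-\eps}$. For such a pair $X_\mu\ne X_\nu$ in all
branches. By \eqref{hyp}, any two indices are joined by a chain of unequal
pairs.

According to \eqref{crit}, $v=\sum\hat V_\mu(x_\mu)/U_\mu$ with some functionals
$\hat V_\mu$. We split $\hat V_\mu$ into a multiple of $\delta_{z_\mu}$ and a
functional $V_\mu$ normalized by
\begin{equation}\label{norm}
 V_\mu(s^\eps)=0\,.
\end{equation}
The multiples of $\delta_{z_\mu}$ form an aligned potential \eqref{aligned}. Put
$\tilde v=\sum V_\mu/U_\mu$ and $w_\alpha=\tilde v(\theta_\alpha)$. The
condition on $|v|^2$ becomes
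\begin{equation}\label{master}
 \sum_\mu\frac{X_\mu w_\mu^2+2\Phi_\mu w_\mu-f_\mu}{U_\mu}+\eps\,Q_0w_0^2=0\,,
\end{equation}
with some new functions $f_\mu(x_\mu)$.

We claim that $V_\mu=V(z_\mu)$ for a single rational function $V$. Take an
unequal pair, say $1,2$, and let $T(s)=\prod_{\sigma\ge3}(s-z_\sigma)$. Each
$w_\alpha$ has at most a simple pole at $z_1=z_2$. Multiplying \eqref{master} by
$(z_1-z_2)^3$ and setting $z_1=z_2=z$, we get
\begin{equation}
 (X_1-X_2)\,\Bigl[(V_1-V_2)\bigl(s^\eps(s-z)T(s)\bigr)\Bigr]^2=0\,.
\end{equation}
Here $T$ is a generic monic polynomial of degree $n-2$. So $V_1-V_2$ annihilates
$s^\eps(s-z)\Pol_{n-2}$ and, by \eqref{norm}, all of $s^\eps\Pol_{n-1}$. This
holds for all branches and all unequal pairs. Therefore the restrictions of the
$V_\mu$ to $s^\eps\Pol_{n-1}$ are given by one rational function, which proves
the claim for even $D$. For odd $D$ it shows that $w_1,\dots,w_n$ have no pole
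at $z_1=z_2$. We may then multiply \eqref{master} by $(z_1-z_2)^2$ only. The
last term alone survives at $z_1=z_2$, and it gives $(V_1-V_2)(1)=0$. The claim
follows in this case too.

Consequently $\tilde v$ is a divided difference,
\begin{equation}\label{divdiff}
 \tilde v=V[z_1,\dots,z_n]\equiv\sum_\mu\frac{V(z_\mu)}{U_\mu}\,.
\end{equation}
The $w_\alpha$ are rational in the $z_\mu$ and have no poles along
$z_\mu=z_\nu$. Permutations of the variables permute $w_1,\dots,w_n$ and leave
$w_0$ fixed.

For even $D$ the proof is now short. Some $b_\mu$, say $b_1$, is nonzero.
Substitute into \eqref{master} two branches of the first variable with opposite
signs of $x_1$, and subtract the results. All terms with $\mu\ne1$ cancel.
Marking the second branch by a bar, we find
\begin{equation}
 2b_1x_1w_1^2+2(\Phi_1-\bar\Phi_1)\,w_1-(f_1-\bar f_1)=0\,.
\end{equation}
Thus $w_1$ is algebraic over $\mathbb{K}$ and cannot depend on $z_2,\dots,z_n$.
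By symmetry each $w_\mu$ depends only on $z_\mu$, and the field is aligned by
\eqref{test}.

\section{Odd dimensions}\label{sc:odd}

For odd $D$ the functions $X_\mu$ are rational in $z_\mu$, and the last argument
is not available. We shall use the freedom to add $\gamma(z)\delta_z$ to $V$,
with $\gamma$ rational. This gives up \eqref{norm}, shifts $w_\mu$ by
$z_\mu\gamma(z_\mu)$, and is compensated by a change of the aligned part.

Suppose first that $w_1=\dots=w_n=0$ can be achieved in this way. Then
$\tilde v=Nw_0\,\delta_0$ with $N=1/A^{(n)}$. The functions $N$ and $Nw_0$ are
St\"ackel, and by \eqref{master} so is $Nw_0^2$. Hence
\begin{equation}\label{w0}
 0=\mathcal{E}_{12}(Nw_0^2)-2w_0\,\mathcal{E}_{12}(Nw_0)+w_0^2\,\mathcal{E}_{12}N
  =2(z_1-z_2)N\,\partial_1w_0\,\partial_2w_0\,.
\end{equation}
Being symmetric, $w_0$ is constant, and the field is aligned.

\subsection{Dimensions $D\ge7$}

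For an unequal pair $1,2$, multiply \eqref{master} by $z_1-z_2$ and set
$z_1=z_2=z$. The common value $w$ of $w_1$ and $w_2$ obeys
\begin{equation}
 (X_1-X_2)w^2+2(\Phi_1-\Phi_2)w=f_1-f_2\,.
\end{equation}
It is therefore independent of $z_3,\dots,z_n$. Explicitly,
\begin{equation}
 w=V^*[z,z,z_3,\dots,z_n]\bigl((s-z_3)\,G(s)\bigr)\,,\qquad
 G=(s-z)\prod_{\sigma\ge4}(s-z_\sigma)\,,
\end{equation}
where $V^*$ is the functional on $\Pol_{n-1}$ obtained by composing $V$ with
multiplication by $s$. The polynomials $G$ span $\Pol_{n-2}$, and we are free to
add any rational multiple of $\delta_z$ to $V^*$.

Let $V^*$ have a finite pole, with the leading term $C/(z-p)^k$. The absence of
a pole of $w$ at $z_3=p$ requires $C\bigl((s-p)G\bigr)=0$ for all $G$, so
$C\propto\delta_p$. Subtracting a multiple of $\delta_z/(z-p)^k$ lowers the
order of this pole and creates no other finite pole. After finitely many steps
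$V^*$ is a polynomial.

Let its leading term be $Cz^k$ with $k\ge n-1$. For large $z_3$ the leading term
of $w$ is $-z_3^{k-n+2}C(G)$, so $C$ annihilates $\Pol_{n-2}$. It is then
proportional to the coefficient of $z^{n-1}$ in $\delta_z$, and subtracting a
multiple of $z^{k-n+1}\delta_z$ lowers the degree. We end with a polynomial of
degree at most $n-2$, whose divided difference vanishes. Thus all $w_\mu=0$, and
the field is aligned by \eqref{w0}.

\subsection{Five dimensions}

Here there is no third variable. We keep \eqref{norm}, write again $z=z_1$ and
$y=z_2$, and introduce the rational functions
\begin{equation}
 \varphi=V(s^2)\,,\qquad\tilde\varphi=V(1)\,,\qquad
 u=\frac{\varphi(z)-\varphi(y)}{z-y}\,,\qquad
 \tilde u=\frac{\tilde\varphi(z)-\tilde\varphi(y)}{z-y}\,.
\end{equation}
Then $w_1=w_2=u$ and $w_0=u+zy\tilde u$. With $B=b_1-b_2\ne0$ and
$\hat\Phi_\mu=\Phi_\mu+c\tilde\varphi$, Eq.~\eqref{master} reads
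\begin{equation}\label{m5}
 \bigl[P(z)-P(y)+B\bigr]u^2+2u\bigl[\hat\Phi_1(z)-\hat\Phi_2(y)\bigr]
 +c\,zy(z-y)\tilde u^2=f_1(z)-f_2(y)\,.
\end{equation}
A constant $u$ can be shifted to zero, and the field is then aligned by
\eqref{w0}. So let $u$ be non-constant. Evaluating \eqref{m5} at two generic
values of $y$ shows that $\hat\Phi_1$ and $f_1$ are rational, and the same holds
for $\hat\Phi_2$ and $f_2$. We can therefore symmetrize \eqref{m5} in $z,y$:
\begin{equation}\label{sym}
 Bu^2+u\,\bigl[d(z)+d(y)\bigr]=f(z)+f(y)\,,\qquad
 d=\hat\Phi_1-\hat\Phi_2\,,\quad 2f=f_1-f_2\,.
\end{equation}

We show that $\varphi$ is quadratic. If $\varphi$ had a finite pole $p$, the
most singular coefficient of the left-hand side at $y=p$ would be a nontrivial
combination of $(z-p)^{-2}$ and $(z-p)^{-1}$. The singular coefficients on the
right are independent of $z$. Hence $\varphi$ is a polynomial, with a leading
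term $Cz^{k+1}$, $k\ge1$. The $z$ derivative of \eqref{sym} is
\[
 \partial_zu\,\bigl[2Bu+d(z)+d(y)\bigr]=f'(z)-u\,d'(z)\,.
\]
For large $y$ we have $u\sim Cy^k$ and $\partial_zu\sim Cy^{k-1}$, so
$2Bu+d(y)=O(y)$. Comparing two values of $z$ gives $k\le2$. If $k=2$, then
$d(y)\sim-2BCy^2$. The leading homogeneous part of the left-hand side of
\eqref{sym} is then $-BC^2(z^4+z^2y^2+y^4)$, which is not a sum of functions of
one variable. Thus $k=1$, that is,
\begin{equation}
 u=-\eta_1(z+y)+\mathrm{const}\,,\qquad\eta_1\ne0\,.
\end{equation}

With this $u$, the operator $\partial_z^2\partial_y^2$ annihilates the first two
terms of \eqref{m5} and its right-hand side. So it also annihilates
\[
 zy(z-y)\tilde u^2=\frac{zy}{z-y}\,
 \bigl[\tilde\varphi(z)-\tilde\varphi(y)\bigr]^2\,.
\]
In the Laurent expansions of this function in $y$, the singular coefficients at
finite points, and the coefficients of $y^j$ with $j\ge2$ at infinity, must
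therefore be linear functions of $z$. This excludes three possibilities for
$\tilde\varphi$:
\begin{itemize}
\item a pole at $p\ne0$, for which the leading coefficient is proportional to
$z/(z-p)$;
\item a pole of order $k\ge2$ at zero, for which the coefficient of $y^{2-2k}$
contains $1/z$;
\item a pole of order $k\ge2$ at infinity, for which the coefficient of
$y^{2k-1}$ contains $z^2$.
\end{itemize}
Hence $\tilde\varphi$ is a combination of $z$, $1$ and $1/z$, and
$w_0=-\eta_1(z+y)+\eta_2zy+\mathrm{const}$. By \eqref{etatheta} and
\eqref{test}, $\cA$ is the sum of the Killing vector
$\eta_1\partial_{\psi_1}+\eta_2\partial_{\psi_2}$ and an aligned potential.
Equation \eqref{5dcond} shows that it is exceptional. This completes the proof
of the first result.

\section{Magnetized Myers--Perry black holes}\label{sc:mag}

The loss of the Killing tensors does not by itself exclude integrals of another
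kind. We now settle this question for black holes in uniform magnetic fields.
The Myers--Perry metric with $M\ne0$ is
\begin{equation}\label{MPm}
\begin{split}
 g={}&-dt^2+\frac{2Mr^{1+\eps}}{\Pi\Upsilon}
      \Bigl(dt-\sum_ia_i\mu_i^2d\phi_i\Bigr)^2
      +\frac{\Pi\Upsilon\,dr^2}{\Pi-2Mr^{1+\eps}}\\
     &+\sum_i(r^2+a_i^2)(d\mu_i^2+\mu_i^2d\phi_i^2)+(1-\eps)\,r^2d\mu_0^2\,.
\end{split}
\end{equation}
Here $i=1,\dots,n-1+\eps$, $\sum\mu_i^2+(1-\eps)\mu_0^2=1$,
$\Pi=\prod(r^2+a_i^2)$, and $\Upsilon=1-\sum a_i^2\mu_i^2/(r^2+a_i^2)$. The
spins $a_i$ are arbitrary; they may vanish or coincide. We take the source-free
potential
\begin{equation}\label{Wald}
 \cA=e\,\partial_t+\sum_i\omega_i\,\partial_{\phi_i}\,,
\end{equation}
with real $\omega_i$ which are not all zero. The asymptotic magnetic field in
the $i$-th plane is $2\omega_i/q$, and $e$ adjusts the charge of the black hole.

We call the motion \emph{meromorphically integrable} if $H$, $p_t$ and the
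$p_{\phi_i}$ can be completed to $D$ independent functions in involution which
are meromorphic on the complexified phase space. The singular loci of the metric
are removed, and regular coordinates are used at the rotation axes. This class
includes all rational functions of $r$, $\mu_i^2$, $\mu_0$ and the momenta,
with no bound on the degree. Our second result reads:

\emph{The motion in the field \eqref{Wald} is meromorphically integrable if and
only if}
\begin{itemize}
\item[(a)] \emph{$D=5$ and $\omega_1^2=\omega_2^2$, or}
\item[(b)] \emph{$D$ is odd, all $\omega_i^2$ are equal, and all $a_i\omega_i$
are equal.}
\end{itemize}

Both directions of the proof use the motion in a slice of the spacetime. For odd
$D$ we choose two planes, labeled $1$ and $2$, and set $\mu_1=\sin\vartheta$,
$\mu_2=\cos\vartheta$, $a=a_1$, $b=a_2$. For even $D$ we choose one plane, set
$\mu_1=\sin\vartheta$, $\mu_0=\cos\vartheta$, $a=a_1$, and in the formulas below
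put $b=\omega_2=J=0$. The other $\mu_i$ vanish. The slice is the fixed set of a
group of symmetries of $g$ and $\cA$, so its phase space is invariant under the
motion. For $D=4,5$ it is the whole spacetime. Define
\begin{equation}
\begin{gathered}
 T_a=r^2+a^2\,,\qquad T_b=r^2+b^2\,,\qquad
 \rho^2=r^2+a^2\cos^2\vartheta+b^2\sin^2\vartheta\,,\\
 m(r)=\frac{2Mr^{1-\eps}}{\prod'(r^2+a_k^2)}\,,\qquad
 \Delta=T_aT_b-mr^2\,,
\end{gathered}
\end{equation}
where $\prod'$ runs over the planes not in the slice. On the slice,
$g_{rr}=r^2\rho^2/\Delta$ and $g_{\vartheta\vartheta}=\rho^2$. The Killing block
of the metric is a diagonal matrix plus a rank one term with the coefficient
$m/\rho^2$, so it is easily inverted. With $E=-p_t$, $L=p_{\phi_1}$ and
$J=p_{\phi_2}$, Eq.~\eqref{HKilling} gives
\begin{equation}\label{Hslice}
\begin{split}
 \rho^2(2H+m_0^2)={}&\frac{\Delta}{r^2}p_r^2
  -(a^2-b^2)\Bigl(\frac{L^2}{T_a}-\frac{J^2}{T_b}\Bigr)
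  -\frac{mT_aT_b}{\Delta}\Bigl(E-\frac{aL}{T_a}-\frac{bJ}{T_b}\Bigr)^2\\
 &+p_\vartheta^2+\frac{L^2}{\sin^2\vartheta}+\frac{J^2}{\cos^2\vartheta}
  +\kappa\rho^2
  +m\bigl(e-a\omega_1\sin^2\vartheta-b\omega_2\cos^2\vartheta\bigr)^2\\
 &+\rho^2\bigl(\omega_1^2T_a\sin^2\vartheta+\omega_2^2T_b\cos^2\vartheta\bigr)\,,
\end{split}
\end{equation}
where $\kappa=m_0^2-(E-e)^2-2\omega_1L-2\omega_2J$.

In case (a) the function $m=2M$ is constant. With
$\omega^2=\omega_1^2=\omega_2^2$, the last line of \eqref{Hslice} equals
\begin{equation}
 \omega^2\bigl[T_aT_b+(a^2-b^2)^2\sin^2\vartheta\cos^2\vartheta\bigr]\,.
\end{equation}
The variables thus separate for all $a$, $b$ and $e$. (For $e=0$ this splitting
of $\rho^2|\cA|^2$ is the one behind the string result of \cite{II}.) The fifth
integral is
\begin{equation}\label{fifth}
\begin{split}
 K={}&p_\vartheta^2+\frac{L^2}{\sin^2\vartheta}+\frac{J^2}{\cos^2\vartheta}
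  +\kappa\,(a^2\cos^2\vartheta+b^2\sin^2\vartheta)\\
 &+\omega^2(a^2-b^2)^2\sin^2\vartheta\cos^2\vartheta
  +2M\bigl(e-a\omega_1\sin^2\vartheta-b\omega_2\cos^2\vartheta\bigr)^2\,,
\end{split}
\end{equation}
with $m_0^2$ replaced by $-2H$ in $\kappa$. When $a^2$ and $b^2$ are distinct
and nonzero, these are source-free exceptional fields, cf.~\eqref{sourcefree}.

In case (b), after reversing some of the angles $\phi_i$, all $a_i$ are equal
and all $\omega_i$ are equal. Then $|\cA|^2$ depends only on $r$. The angular
variables enter $H$ only through $\sum p_{\phi_i}$ and the quadratic Casimir of
$SO(2n)$. The quadratic Casimirs of the chain
$SO(4)\subset SO(6)\subset\dots\subset SO(2n)$ supply the missing $n-1$
commuting integrals.

\section{Non-integrability}\label{sc:nonint}

Suppose now that the motion is meromorphically integrable. Label the planes so
that $|\omega_1|$ is the largest of the $|\omega_i|$, and consider any slice
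containing the first plane. We shall prove that the frequency of small
oscillations across this plane, measured in the Mino time, must be independent
of $r$.

\subsection{Variational equation}

Consider orbits with $\vartheta=\pi/2$ and $p_\vartheta=J=0$. Let a prime denote
$d/d\sigma$, where $d\sigma=d\lambda/T_b$. From \eqref{Hslice} we get
$r'^2=R(r)$, with
\begin{equation}\label{R}
 R=\frac{T_b}{r^2}\Bigl[m\,(T_aE^2-2aEL)+(m-T_b)L^2\Bigr]
   -\frac{\Delta}{r^2}\Bigl[\kappa T_b+\omega_1^2T_aT_b+m(e-a\omega_1)^2\Bigr]\,.
\end{equation}
The constants $E$, $L$, $\kappa$ can be chosen freely. Let $\Gamma$ be a
connected component of the complex curve $r'^2=R(r)$, from which we have removed
the finitely many points where $R$ vanishes or the metric is singular.

Expanding \eqref{Hslice} to the second order in $\cos\vartheta$ leads to the
equation
\begin{equation}\label{NVE}
 Y''+\cV(r)\,Y=0\,,
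\end{equation}
where
\begin{equation}\label{V}
 \cV=L^2+\kappa(a^2-b^2)+\omega_1^2(a^2-b^2)^2
  +(\omega_2^2-\omega_1^2)\,T_b^2+2m\,(e-a\omega_1)(a\omega_1-b\omega_2)\,.
\end{equation}
For even $D$ this is the variational equation for $Y=\mu_0$. For odd $D$ we use
the regular coordinates $y_1=\mu_2\cos\phi_2$ and $y_2=\mu_2\sin\phi_2$. The
part of \eqref{Hslice} quadratic in them and in their momenta is
$p_1^2+p_2^2+\cV(y_1^2+y_2^2)+2\varpi(r)J$, with a rational function $\varpi$.
The last term generates a rotation, so
$y_1+iy_2=Y\exp(i\int\varpi\,d\sigma)$, where $Y$ solves \eqref{NVE}. In both
cases the monodromy matrices of \eqref{NVE} agree, up to scalar factors, with
those of a block of the full variational equation.

To apply the theorem quoted in Section~\ref{sc:prelim}, we drop the coordinates
$t$ and $\phi_1$ but keep $E$ and $L$ as variables. This gives a manifold of
dimension $2D-2$ in which $\Gamma$ is an integral curve. All $D$ integrals
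descend to it. The Hamiltonian vector fields of the $D-2$ integrals other than
$E$ and $L$ project to independent commuting vector fields. The hypotheses of
the theorem are thus satisfied.

The Wronskian of \eqref{NVE} is constant, so its monodromy group lies in
$SL(2,\mathbb{C})$. By the theorem, the image of this group in
$PSL(2,\mathbb{C})$ is virtually Abelian. The identity component of its Zariski
closure is therefore Abelian, and hence trivial, unipotent or diagonalizable.
Each of these groups fixes a product $\mathcal{Y}=Y_1Y_2$ of two nonzero,
possibly equal, solutions. It follows that \emph{$\mathcal{Y}$ is single valued
on a finite cover of $\Gamma$.}

\subsection{Boundedness of the solutions}

We show next that, for generic $E$, $L$, $\kappa$, all solutions of \eqref{NVE}
are bounded in sectors at every puncture of $\Gamma$. In the variable $r$ the
equation is
\begin{equation}\label{NVEr}
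 R\,\frac{d^2Y}{dr^2}+\frac12\frac{dR}{dr}\frac{dY}{dr}+\cV\,Y=0\,.
\end{equation}

At infinity $m=O(r)$, so $R\sim-\omega_1^2r^6$ and
$\cV=(\omega_2^2-\omega_1^2)r^4+O(r^2)$. This is a regular singular point, with
\begin{equation}
 Y\sim r^{-1\pm\omega_2/\omega_1}\,.
\end{equation}
Neither power grows, because $|\omega_2|\le|\omega_1|$. A logarithm can
accompany only the power $-1-|\omega_2/\omega_1|$, which is negative. All
solutions are thus bounded there.

At a finite point, let $\ord$ denote the order of vanishing, negative at a pole.
We claim that the constants can be chosen so that
\begin{equation}\label{ord}
 \ord R\le1+\min(0,\ord m)\qquad\text{at every finite point.}
\end{equation}
The function $R$ is a polynomial in $E$, $L$, $\kappa$. At a given point its
order, for generic values of these constants, does not exceed the order of any
of its coefficients. The coefficients of $L^2$ and $E^2$ are
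\[
 R_L=\frac{T_b}{r^2}\,(m-T_b)\,,\qquad R_E=m\,T_b\,\frac{T_a}{r^2}\,,
\]
and $T_a/r^2$, $T_b/r^2$ have at most simple zeros. There are four cases.
\begin{itemize}
\item If $m$ has a pole, then $\ord R_L\le1+\ord m$.
\item If $\ord m=0$ and $T_b=0$, then $\ord R_L\le1$.
\item If $\ord m=0$ and $T_b\ne0$, then $\ord R_E\le1$.
\item If $m$ vanishes, then $D$ is even, $r=0$, and the zero is simple. So
$R_L=m-r^2$ has order one.
\end{itemize}
Generic constants therefore satisfy \eqref{ord} at the finitely many zeros and
poles of $m$ and of $\Delta T_b/r^2$. Away from these points we write
$R=-(\Delta T_b/r^2)\,[\kappa-\kappa_0(r)]$, where $\kappa_0$ is a non-constant
rational function which does not involve $\kappa$. If $\kappa$ avoids the
finitely many critical values of $\kappa_0$, the remaining zeros of $R$ are
simple. This proves \eqref{ord}. It is here that $M\ne0$ is essential: in flat
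space, where the motion is integrable, $R$ has a multiple zero at $T_b=0$.

By \eqref{V}, $\ord\cV\ge\min(0,\ord m)$, so $\cV/R$ has at most simple poles.
Every finite singular point of \eqref{NVEr} is thus regular, with the exponents
$0$ and $1-\frac12\ord R\ge\frac12$. A logarithm can accompany only the positive
exponent, and the solutions are again bounded.

\subsection{Conditions on the field}

A finite cover of $\Gamma$ is a compact Riemann surface with finitely many
points removed. The function $\mathcal{Y}$ is holomorphic and bounded on it, and
so it is a nonzero constant. On the other hand, any product of two solutions of
\eqref{NVE} satisfies
\begin{equation}
 \mathcal{Y}'''+4\cV\,\mathcal{Y}'+2\cV'\,\mathcal{Y}=0\,.
\end{equation}
Hence $\cV$ is constant.

The term $r^4$ in \eqref{V} now gives $\omega_2^2=\omega_1^2$. For even $D$ our
slice has $\omega_2=0$ and $\omega_1\ne0$, which is a contradiction. For odd $D$
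the second plane was arbitrary, so all $\omega_i^2$ are equal. If $D=5$, this is
case (a). If $D\ge7$, the function $m$ is not constant, and any plane can now
serve as the first one. The last term of \eqref{V} then requires
\begin{equation}
 (e-a_i\omega_i)(a_i\omega_i-a_j\omega_j)=0\qquad\text{for all }i\ne j\,.
\end{equation}
Adding the same equation with $i$ and $j$ exchanged gives
$(a_i\omega_i-a_j\omega_j)^2=0$. This is case (b), and the second result is
proved.

\section{Summary}

We have found all analytic stationary axisymmetric test fields in a curved
Kerr-NUT-(A)dS background, subject to \eqref{hyp}, which preserve a hidden
symmetry of the Killing tower. For $D\ne5$ they are the aligned fields, so the
list of \cite{KK} remains complete when its ansatz for the conserved quantities
is dropped. For $D=5$ the family \eqref{exc} must be added. It includes a black
hole with two independent spins in a uniform magnetic field, with the conserved
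quantity \eqref{fifth}.

For Myers--Perry black holes we have also shown that a Killing field with a
magnetic part destroys meromorphic integrability, except in the two cases (a)
and (b). The remark of \cite{FK} on non-primary Killing vectors is therefore
false in five dimensions, and true in a much stronger sense in the other
dimensions, apart from the equal spin case (b). For $D=4$ the result applies to
every Kerr black hole in the Wald magnetic field.

The second result concerns meromorphic integrals on the complexified phase
space. It does not describe the size of chaotic regions, and it does not exclude
integrals which are only smooth on a part of the real phase space. We have not
considered fields which break the axial symmetries. It also remains open whether
the Dirac equation separates in the exceptional fields, as it does in the
primary one \cite{CFKK}.

\end{document}
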